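\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{concl}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

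\title{Saturated Borel models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable superstable theory has a saturated Borel model, settling the superstable case of a problem
left open by Malitz, Mycielski and Reinhardt. We also build such models for separably closed fields of finite imperfection
degree and, under CH, for $\ACFA$ and pseudofinite fields.
\end{abstract}

\maketitle

A model is \emph{Borel} if its domain is an uncountable standard Borel space and all of its definable relations are Borel.
Every countable theory with infinite models has a Borel model, and every countable stable theory has a saturated model of
size continuum. One may ask when a single model can be both. In 1991 Malitz, Mycielski and Reinhardt \cite{MMR} proved that
this is possible for $\omega$-stable theories, leaving open the superstable and the stable case.

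Our main result, Theorem \ref{t:main}, settles the first of these: in ZFC, every countable superstable theory has a
saturated Borel model. We then show that the phenomenon extends past superstability in two directions. Supersimple theories
with a suitable amalgamation property have $\aleph_1$-saturated Borel models (Theorem \ref{t:simple}). As a consequence, for
the random graph, $\ACFA$ and pseudofinite fields, the existence of a saturated Borel model is independent of ZFC.
Separably closed fields of finite nonzero imperfection degree, which are stable but not superstable, have saturated Borel
models in ZFC (Theorem \ref{t:scf}).

We do not settle the problem for all stable theories. For an arbitrary stable theory we obtain a Borel model which is
saturated for $\Delta$-types, for each finite set of formulas $\Delta$.

The models are assembled from countable pieces, indexed by the finite subsets of a linear order of size continuum. Each
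point of this order codes a request that the pieces around it be put together in a certain way. Independence allows us to
grant enough requests at once, and the decision for each piece is made by a recursion of finite depth, which keeps the
result Borel.

\setcounter{tocdepth}{1}
\tableofcontents

\section{What is a saturated Borel model?}

\begin{conv}
$T$ is a complete theory with infinite models in a countable language $L$, and $\mon$ is its monster model. We write
$\cc = 2^{\aleph_0}$.
\end{conv}

\begin{defn}
A \emph{Borel model} of $T$ is a model $M \models T$ whose domain is an uncountable standard Borel space, such that
$\{ \bar{a} : M \models \varphi(\bar{a}) \}$ is Borel for every formula $\varphi$.
\end{defn}

Equality is true equality, so we do not pass to a quotient. Some authors ask only that the atomic relations be Borel, and
call our models \emph{totally Borel}; our existence theorems hold a fortiori for the weaker notion. A Borel model has size
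$\cc$, so it is saturated when it realizes all types over subsets of size $<\cc$. Under CH this is the same as being
$\aleph_1$-saturated.

We write $A \ind_C B$ for nonforking independence, and use the following freely.

\begin{fact}[see {\cite[Chapters 7--8]{TZ}}] \label{f:forking} \emph{ }
\begin{enumerate}
\item If $T$ is simple, forking equals dividing, and $\ind$ satisfies symmetry, transitivity, monotonicity, base
monotonicity, finite character and extension. If $A \ind_C B$ then $A \cap B \subseteq \acl(C)$.
\item A simple $T$ is supersimple iff every type of a finite tuple does not fork over some finite subset of its domain, iff
there are no finite tuples $a, b_0, b_1, \dots$ such that $\tp(a/b_{\leq n})$ forks over $b_{<n}$ for every $n$.
Superstable means stable and supersimple.
\item Let $T$ be stable. A global type which does not fork over $B$ is definable, each of its definitions has finitely many
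conjugates over $B$, and it is finitely satisfiable in every model containing $B$. The global nonforking extensions of a
complete type over $B$ are conjugate over $B$. A complete type over a model $M$ is stationary, and its nonforking
extensions are definable over $M$.
\end{enumerate}
\end{fact}

\section{What was known about saturated Borel models?}

The subject begins with a theorem of H. Friedman, proved by taking the Skolem hull of an indiscernible sequence indexed by
the reals.

\begin{fact}[Friedman, see \cite{St}] Every $T$ has a Borel model. \end{fact}

There are two evident obstacles to saturation, one of cardinality and one of definability.

\begin{fact}[{\cite[VIII.4.7]{Sh:c}}] \label{f:exist}
$T$ has a saturated model of size $\cc$ iff $T$ is stable or $\cc^{<\cc} = \cc$.
\end{fact}

\begin{fact}[Harrington--Shelah, see \cite{HMS}]
A Borel linear order has no increasing sequence of length $\omega_1$. Hence no theory which defines an infinite linear order
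has an $\aleph_1$-saturated Borel model.
\end{fact}

The best general positive result we know of is the following.

\begin{fact}[\cite{MMR}] Every $\omega$-stable $T$ has a saturated Borel model. \end{fact}

\begin{disc}
An Ehrenfeucht--Mostowski model in a countable language realizes only countably many types over $\emptyset$. So Friedman's
construction cannot give a saturated model of, say, the superstable theory of $(\mathbb{Z},+)$. The relation between
superstability and generation by indiscernibles in larger languages was studied by Mariou \cite{Ma}. Shelah \cite{Sh:rep},
continuing \cite{CS}, represents models of countable superstable theories in free algebras with $\cc$ finitary operations.
These results explain why finite supports should suffice, but they do not control the definability of the model.

Our construction uses Shelah's independent systems of models \cite[XII \S 2]{Sh:c}. Indexing the elements of a Borel model
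by finite sets of reals also appears in the Henkin constructions of Baldwin and Laskowski \cite{BL}.
\end{disc}

\section{Independent systems of models} \label{s:systems}

For stable theories, \ref{c:calculus}--\ref{l:stable} are due to Shelah \cite[XII \S 2]{Sh:c}. We include proofs in the form
we need.

\begin{hyp} In this section $T$ is simple. \end{hyp}

\begin{defn} \label{d:system}
A \emph{complex} is a nonempty family $\cS$ of finite sets which is closed under subsets. A \emph{system} on $\cS$ is a
family $\langle M_t : t \in \cS \rangle$ of countable models of $T$ with $M_t \preceq M_u$ whenever $t \subseteq u$. Write
$M_{\cA} = \bigcup_{t \in \cA} M_t$ for $\cA \subseteq \cS$, and $M_{<t} = \bigcup_{u \subsetneq t} M_u$.
\begin{enumerate}
\item The system is \emph{independent in $N$} if for every $t \in \cS$ we have $M_t \preceq N$ and
\[ M_t \ind_{M_{<t}} \textstyle\bigcup \{ M_u : u \in \cS,\ t \not\subseteq u \}. \]
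\item It is \emph{locally independent} if $M_t \cap M_u = M_{t \cap u}$ for all $t,u \in \cS$, and for each $u \in \cS$ its
restriction to $\cP(u)$ is independent in $M_u$.
\item $T$ \emph{amalgamates systems} if every locally independent system on a finite complex is independent in some model
of $T$.
\end{enumerate}
\end{defn}

Independence passes to subcomplexes. By finite character, a system is independent in $N$ as soon as its restrictions to
finite subcomplexes are.

\begin{claim} \label{c:calculus}
Let $\langle M_t : t \in \cS \rangle$ be a system of elementary submodels of $\mon$.
\begin{enumerate}
\item If it is independent, then $M_\cA \ind_{M_{\cA \cap \cB}} M_\cB$ for all subcomplexes $\cA, \cB$. In particular
$M_t \cap M_u = M_{t \cap u}$.
\item Suppose $t \neq \emptyset$ is maximal in $\cS$, the restriction to $\cS' = \cS \setminus \{t\}$ is independent, and
$M_t \ind_{M_{<t}} M_{\cS'}$. Then the system is independent.
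\end{enumerate}
\end{claim}

\begin{proof}
(1) By finite character we may assume $\cA \setminus \cB$ is finite. List it as $t_1, \dots, t_k$ in order of nondecreasing
size, and let $E_i = M_{\cA \cap \cB} \cup \bigcup_{j<i} M_{t_j}$, so $M_{<t_i} \subseteq E_i$. No member of
$\cB \cup \{t_j : j<i\}$ contains $t_i$. Hence $M_{t_i} \ind_{E_i} M_\cB$ by base monotonicity, and we conclude by
transitivity. For the last sentence take $\cA = \cP(t)$, $\cB = \cP(u)$, and recall that $M_{t \cap u}$ is algebraically
closed.

(2) We check the condition at $u \in \cS'$. If $u \subseteq t$, the condition does not involve $M_t$. Otherwise let
$\cB = \{ w \in \cS' : u \not\subseteq w \}$, which contains all proper subsets of $t$. We have
$M_u \ind_{M_{<u}} M_\cB$ by assumption, and $M_t \ind_{M_\cB} M_u$ by base monotonicity. So
$M_u \ind_{M_{<u}} M_\cB M_t$.
\end{proof}

\begin{claim} \label{c:reflect}
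Let $T$ be stable, let $\langle M_u : u \in \cS \rangle$ be independent in $\mon$, and let $t \in \cS$. Suppose
$\models \varphi(b_1, \dots, b_k)$, where $b_i \in M_{u_i}$. Then there are $b'_i \in M_{u_i \cap t}$ such that
$\models \varphi(b'_1, \dots, b'_k)$, and $b'_i = b_i$ whenever $u_i \subseteq t$.
\end{claim}

\begin{proof}
Let $\cA = \bigcup_i \cP(u_i)$. We induct on $|\cA \setminus \cP(t)|$, the case $0$ being trivial. Let $u$ be maximal in
$\cA \setminus \cP(t)$, hence in $\cA$. Let $\bar{b}$ list the $b_i$ with $u_i = u$, let $\bar{c}$ list the others, and
write the formula as $\varphi(\bar{b}, \bar{c})$. Then $\bar{b} \ind_{M_{<u}} \bar{c}$.

Take a global type which contains $\varphi(\bar{x}, \bar{c})$ and does not fork over $M_{<u}$, and let $d(\bar{y})$ be its
$\varphi$-definition. The type is finitely satisfiable in a small model, so by compactness $d(\bar{y})$ implies a finite
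disjunction of formulas $\varphi(\bar{m}, \bar{y})$. The same is true of the disjunction of the finitely many conjugates of
$d$ over $M_{<u}$, and this disjunction is equivalent to a formula $\delta(\bar{y}, \bar{e})$ with $\bar{e}$ from $M_{<u}$.
So for some $n$,
\begin{equation} \label{e:reflect}
\models \delta(\bar{c}, \bar{e}) \ \land\ \exists \bar{x}_1 \dots \bar{x}_n \forall \bar{y}
\Big( \delta(\bar{y}, \bar{e}) \rightarrow \bigvee_{j} \varphi(\bar{x}_j, \bar{y}) \Big).
\end{equation}
Assign to each coordinate of $\bar{e}$ some $w \subsetneq u$ such that it lies in $M_w$. All parameters of
(\ref{e:reflect}) now have indices in $\cA \setminus \{u\}$, so the inductive hypothesis gives $\bar{c}', \bar{e}'$
satisfying (\ref{e:reflect}). Since $\bar{e}'$ lies in the model $M_{u \cap t}$, the witnesses $\bar{x}_j$ may be found
there. One of them satisfies $\varphi(\bar{x}, \bar{c}')$, and we take it as $\bar{b}'$.
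\end{proof}

\begin{lemma} \label{l:stable}
Let $T$ be stable.
\begin{enumerate}
\item Suppose $\langle M_t \rangle$ and $\langle M'_t \rangle$ are systems on a finite complex $\cS$, independent in $N$ and
$N'$ respectively. If $f : M_\cS \to M'_\cS$ restricts to an isomorphism $M_t \to M'_t$ for each $t$, then $f$ is elementary.
\item $T$ amalgamates systems.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are by induction on $|\cS|$, and are trivial for $\cS = \{\emptyset\}$. Otherwise let $t$ be maximal in $\cS$,
and let $\cS' = \cS \setminus \{t\}$, $B = M_{<t}$ and $C = M_{\cS'}$.

(1) By Claim \ref{c:reflect}, $\tp(C/B)$ is finitely satisfiable in $B$. So it has a global extension which is finitely
satisfiable in $B$, hence $B$-invariant and nonforking over $B$. As the global nonforking extensions are conjugate over $B$,
the type $\tp(C/B)$ is stationary. Now $f \rstr C$ is elementary by induction, $f \rstr M_t$ is elementary, and we have both
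$C \ind_B M_t$ and $f(C) \ind_{f(B)} M'_t$. By stationarity, $f$ is elementary.

(2) Given a locally independent system on $\cS$, we may assume by induction that its restriction to $\cS'$ is independent
in $\mon$. Its restriction to the proper subsets of $t$ is independent both in $\mon$ and in $M_t$. So by (1), $B$ has the
same type in these two models. Hence there is an elementary embedding $g : M_t \to \mon$ over $B$ with $g(M_t) \ind_B C$. By
Claim \ref{c:calculus}, the system with $g(M_t)$ in place of $M_t$ is independent, and $g(M_t) \cap C = B$. Thus
$g \cup \mathrm{id}_C$ is injective, and we finish by renaming elements.
\end{proof}

The last claim of the section says that a type based on one piece of a system can be realized by adding one new index. For
a system on $[D]^{<\omega}$ and any $X \subseteq D$, write $M_X$ for the model $\bigcup \{ M_t : t \in [X]^{<\omega} \}$.

\begin{claim} \label{c:extend}
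Let $D$ be countable, $* \notin D$, and let $\langle M_t : t \in [D]^{<\omega} \rangle$ be independent in $\mon$. Suppose
$s \subseteq D$ is finite and $a$ is a finite tuple with $a \ind_{M_s} M_D$. Then the system extends to an independent system
on $[D \cup \{*\}]^{<\omega}$ such that $a$ lies in $M_{s \cup \{*\}}$, and $M_t \setminus M_{<t}$ is infinite whenever
$* \in t$.
\end{claim}

\begin{proof}
Suppose we have an independent system on $\cS$, and $t \notin \cS$ has all its proper subsets in $\cS$. We can \emph{add $t$}
as follows. Take any countable model containing $M_{<t}$ and infinitely many other elements, and move it over $M_{<t}$ so
that it is independent from $M_\cS$ over $M_{<t}$. The resulting system is independent by \ref{c:calculus}(2).

Let $s^* = s \cup \{*\}$. Starting from the system on $\cP(s)$ alone, add the remaining subsets of $s^*$ in order of size,
arranging at the last step that $M_{s^*}$ realizes $\tp(a/M_s)$. Move the new models first over $M_s$, so that $a$ lies in
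$M_{s^*}$, and then over $M_s a$, so that $M_{s^*} \ind_{M_s a} M_D$. By transitivity, $M_{s^*} \ind_{M_s} M_D$.

We check that the combined system on $[D]^{<\omega} \cup \cP(s^*)$ is independent, going through the new sets $t$ in the
same order. Let $E$ be the union of $M_s$ and the new models which precede $M_t$. Then $M_t \ind_{M_{<t}} E$ by construction,
and $M_t \ind_E M_D$ by base monotonicity. So $M_t \ind_{M_{<t}} E M_D$, and \ref{c:calculus}(2) applies.

Finally, list the remaining finite subsets of $D \cup \{*\}$ in order type at most $\omega$, each after its subsets, and add
them one at a time.
\end{proof}

\section{A Borel system which grants requests} \label{s:borel}

\begin{hyp}
In this section $T$ is simple and amalgamates systems. Replacing functions by their graphs, we assume $L$ is relational.
\end{hyp}

\begin{ntn} \label{n:index} \emph{ }
\begin{enumerate}
\item $J = 2^\omega \times 2^\omega$, ordered lexicographically. The \emph{tag} of $x \in J$ is its first coordinate.
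\item For any set $X$, let $U_X = [X]^{<\omega} \times \omega$. Note that $U_J$ is a standard Borel space. If
$s \subseteq J$ has size $n$, the increasing enumeration of $s$ identifies $U_s$ with $U_n$, where $n = \{0, \dots, n-1\}$.
\item For $s$ finite, a \emph{cube on $s$} is a model $N \models T$ with domain $U_s$ such that
$\langle N \rstr U_t : t \subseteq s \rangle$ is a system which is independent in $N$.
\end{enumerate}
\end{ntn}

Our model will have domain $U_J$, and its restriction to each $U_s$ will be a cube. As usual, the $L$-structures on a fixed
countable set form a Polish space, in which satisfaction of a given formula by a given tuple is Borel.

\begin{claim} \label{c:default} Let $n < \omega$.
\begin{enumerate}
\item The set of cubes on $n$ is Borel.
\item If $n > 0$, there is a Borel map which assigns to each locally independent system
$\langle M_t : t \subsetneq n \rangle$, where $M_t$ has domain $U_t$, a cube on $n$ extending every $M_t$. We call it the
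\emph{default cube}.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\bar{b}$ and $B$ lie in a countable model $N$. By compactness, $\varphi(\bar{y}, \bar{b})$ divides over $B$ iff there is
$k$ such that for every $m$ and every $\psi \in \tp(\bar{b}/B)$, the model $N$ satisfies ``there are
$\bar{z}_1, \dots, \bar{z}_m$ satisfying $\psi$ such that the formulas $\varphi(\bar{y}, \bar{z}_i)$ are $k$-inconsistent.''
For fixed $\varphi$, $\bar{b}$ and $B$ this is a Borel condition on $N$. Part (1) follows.

For (2), use the elements of $\bigcup_{t \subsetneq n} U_t$ as constants, and add further constants $d_i$ for $i<\omega$. Let
$\Gamma$ consist of:
\begin{enumerate}
\item[(a)] the elementary diagrams of the models $M_t$;
\item[(b)] the sentences $\neg\varphi(\bar{c}, \bar{b})$, where for some $t \subsetneq n$ the tuple $\bar{b}$ is from $M_t$,
the formula $\varphi(\bar{y}, \bar{b})$ divides over $M_{<t}$ in the sense of $M_t$, and $\bar{c}$ is from
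$\bigcup \{ M_u : t \not\subseteq u \}$;
\item[(c)] the sentences saying that all the constants are distinct.
\end{enumerate}
By the first paragraph, $\Gamma$ is a Borel function of the system. By symmetry, (a) and (b) say exactly that the system is
independent. So $\Gamma$ is consistent, as $T$ amalgamates systems and has infinite models.

Add Henkin constants and axioms in a fixed way. Then go through a fixed list of all sentences, adding each one if it is
consistent with what we have so far, and adding its negation otherwise. Consistency is a Borel condition because proofs are
finite. So the resulting complete theory is a Borel function of $\Gamma$. In its term model, infinitely many elements lie
outside $\bigcup_{t \subsetneq n} U_t$, by (c). Rename them $(n,0), (n,1), \dots$ in the order of their first names. The
result is a cube, since the independence condition at $t = n$ is trivial.
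\end{proof}

Next we let the points of $J$ carry requests.

\begin{defn} \label{d:code}
Fix a Borel bijection from $2^\omega$ onto the space of pairs $(\bar{y}, R)$, where $\bar{y}$ is a sequence of distinct
elements of $J$ of length at most $\omega$ (possibly empty) and $R \in 2^\omega$. Given $x \in J$, let $(\bar{y}, R)$
correspond to the second coordinate of $x$. Let $D(x)$ be the range of $\bar{y}$, and let $D^+(x) = D(x) \cup \{x\}$.

If $x \notin D(x)$, then $x$ followed by $\bar{y}$ lists $D^+(x)$ without repetition. This identifies $U_{D^+(x)}$ with
$U_\alpha$ for some $\alpha \leq \omega$. Using a fixed Borel coding of all $L$-structures on $U_\alpha$ by elements of
$2^\omega$, we read $R$ as an $L$-structure $N_x$ with domain $U_{D^+(x)}$, the \emph{request} of $x$.

A set $D \subseteq J$ is \emph{closed} if $D(y) \subseteq D$ for all $y \in D$.
\end{defn}

Every countable subset of $J$ is contained in a countable closed set. Since the tag plays no part in the coding, we have:

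\begin{obs} \label{o:code}
Let $D \subseteq J$ be countable, let $N$ be an $L$-structure on $U_{D \cup \{*\}}$, and suppose $r \in 2^\omega$ is not the
tag of an element of $D$. Then there is $x$ with tag $r$ such that $D(x) = D$, and $N_x$ is $N$ with $*$ renamed to $x$.
\end{obs}

\begin{defn}[The model $M$] \label{d:model}
By induction on $|s|$ we define a cube $M_s$ on each finite $s \subseteq J$, extending $M_t$ for all $t \subsetneq s$. Let
$M_\emptyset$ be any model of $T$ with domain $U_\emptyset$. For $s \neq \emptyset$, say that $x \in s$ \emph{speaks for} $s$
if:
\begin{enumerate}
\item[(i)] $x \notin D(x)$ and $s \subseteq D^+(x)$, and
\item[(ii)] $N_x \rstr U_s$ is a cube which extends $M_t$ for all $t \subsetneq s$.
\end{enumerate}
If some $x$ speaks for $s$, let $M_s = N_x \rstr U_s$ for the least such $x$. Otherwise let $M_s$ be the default cube of
$\langle M_t : t \subsetneq s \rangle$, a system which is locally independent by the inductive hypothesis. Let
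$M = \bigcup_s M_s$.
\end{defn}

\begin{claim} \label{c:borel}
$M$ is a Borel model of $T$, and $\langle M_s : s \in [J]^{<\omega} \rangle$ is independent in $M$.
\end{claim}

\begin{proof}
The models $M_s$ form a directed elementary system, so each is an elementary submodel of $M$. Every finite subcomplex lies
in some $\cP(s)$, so the system is independent.

By induction on $n$, the map $s \mapsto M_s$ from $[J]^n$ to the structures on $U_n$ is Borel. Indeed, condition (i) is
Borel, as is the map $(x,s) \mapsto N_x \rstr U_s$ where (i) holds. Condition (ii) and the default are Borel by Claim
\ref{c:default} and the inductive hypothesis. Finally, the truth value of $\varphi((s_1,m_1), \dots, (s_k,m_k))$ in $M$ is
its truth value in $M_{s_1 \cup \dots \cup s_k}$, which is a Borel function of the arguments.
\end{proof}

Many requests are incoherent, or conflict with one another. What matters is that a coherent request made over a closed set
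meets no competition.

\begin{lemma} \label{l:grant}
Let $D \subseteq J$ be countable and closed, let $s \subseteq D$ be finite, and suppose $p \in S(M_D)$ does not fork over
$M_s$. Suppose $r$ is not the tag of an element of $D$. Then for some $x$ with tag $r$, the type $p$ is realized in $M$ by a
tuple from $M_{s \cup \{x\}}$.
\end{lemma}

\begin{proof}
Apply Claim \ref{c:extend} to a realization $a$ of $p$ in $\mon$, obtaining a system
$\langle M'_t : t \in [D \cup \{*\}]^{<\omega} \rangle$. The sets $M'_t \setminus M'_{<t}$ are countably infinite, and they
are pairwise disjoint by \ref{c:calculus}(1). So we may rename the elements outside $M_D$ in such a way that each $M'_t$ has
domain $U_t$. Let $N$ be the union of the renamed system, and let $x$ be given by Observation \ref{o:code}.

We show by induction on $|t|$ that $M_t = N_x \rstr U_t$ for all finite $t \subseteq D \cup \{x\}$. If $x \notin t$, this
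holds because $N$ extends $M_D$. If $x \in t$, then $x$ speaks for $t$, by the inductive hypothesis and the choice of $N$. No
other $y \in t$ speaks for $t$: such a $y$ lies in $D$, so $D^+(y) \subseteq D$, while $x \notin D$. Hence
$M_t = N_x \rstr U_t$.

Thus $N_x = M_{D \cup \{x\}} \preceq M$, and the copy of $a$ is as required.
\end{proof}

\section{Superstable theories have saturated Borel models}

\begin{theorem} \label{t:main} \emph{ }
\begin{enumerate}
\item Every countable superstable theory has a saturated Borel model.
\item Every countable stable theory has a Borel model which, for each finite $\Delta$, realizes all $\Delta$-types over
subsets of size $<\cc$.
\end{enumerate}
\end{theorem}

Let $T$ be stable. By Lemma \ref{l:stable}, the construction of \S\ref{s:borel} applies to $T$. Let $M$ be the model from
Definition \ref{d:model}. A request mentions only countably many parameters, and stationarity will take care of the others.

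\begin{claim} \label{c:based}
Let $X \subseteq J$ have size $<\cc$. Suppose $q \in S(M_X)$ does not fork over $M_s$, for some finite $s \subseteq X$. Then
$q$ is realized in $M$.
\end{claim}

\begin{proof}
Let $D \supseteq s$ be countable and closed, and let $p$ be the nonforking extension of $q \rstr M_s$ to $M_D$. As
$|X \cup D| < \cc$, some $r$ is not the tag of any element of $X \cup D$. Lemma \ref{l:grant} gives $x \notin X$ and a tuple
$a$ from $M_{s \cup \{x\}}$ which realizes $q \rstr M_s$. Since $(s \cup \{x\}) \cap X = s$, Claim \ref{c:calculus}(1) gives
$a \ind_{M_s} M_X$. So $\tp(a/M_X)$ and $q$ are nonforking extensions of the same type over the model $M_s$, and they are
equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
$M$ is Borel by Claim \ref{c:borel}. Any subset of $M$ of size $<\cc$ lies in some $M_X$ with $|X| < \cc$, and any type
over that subset extends to some $p \in S(M_X)$.

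(1) If $T$ is superstable, $p$ does not fork over some finite subset of $M_X$, hence over some $M_s$ with $s \subseteq X$
finite. Apply Claim \ref{c:based}.

(2) Choose a finite $s \subseteq X$ such that the $\varphi$-definition of $p$ is over $M_s$ for each $\varphi \in \Delta$.
Let $q$ be the nonforking extension of $p \rstr M_s$ to $M_X$. For $\varphi \in \Delta$, the $\varphi$-definitions of $p$
and $q$ are over $M_s$ and agree on $M_s$, so they are equivalent. Hence $p$ and $q$ contain the same $\Delta$-type, and $q$
is realized by Claim \ref{c:based}.
\end{proof}

\section{Under CH, stability is not necessary}

\begin{theorem} \label{t:simple}
If $T$ is supersimple and amalgamates systems, then $T$ has an $\aleph_1$-saturated Borel model.
\end{theorem}

\begin{proof}
Let $M$ be the model from Definition \ref{d:model}. A type over a countable subset of $M$ extends to some $p \in S(M_D)$, with
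$D$ countable and closed. By supersimplicity, $p$ does not fork over $M_s$ for some finite $s \subseteq D$. Apply Lemma
\ref{l:grant}.
\end{proof}

Recall that $\ACFA$ is the model companion of the theory of fields with an automorphism $\sigma$.

\begin{fact}[\cite{CH}] \label{f:acfa}
Models of $\ACFA$ are algebraically closed fields with pseudofinite fixed field. Every completion of $\ACFA$ is supersimple.
If $A, B, C$ are closed under $\sigma$ and $\sigma^{-1}$, then $A \ind_C B$ holds in $\ACFA$ iff it holds in the underlying
algebraically closed field.
\end{fact}

\begin{claim} \label{c:examples}
The theory of the random graph, and each completion of $\ACFA$, amalgamates systems.
\end{claim}

\begin{proof}
Fix a locally independent system on a finite complex. For the random graph, embed the union of the graphs $M_t$ in a model.
The $M_t$ are elementary submodels by quantifier elimination. The system is independent because here $A \ind_C B$ means
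$A \cap B \subseteq C$.

For $\ACFA$, the underlying fields form a locally independent system of algebraically closed fields, by Fact \ref{f:acfa}.
By Lemma \ref{l:stable}(2) it is independent in some algebraically closed field. By Lemma \ref{l:stable}(1), the union of the
automorphisms $\sigma^{M_t}$ is an elementary permutation of $\bigcup_t M_t$. So it extends to an automorphism of the field
which this set generates. Embed that difference field in a model $N$ of $\ACFA$. Each $M_t$ is elementary in $N$ by model
completeness, and the system is independent in $N$ by Fact \ref{f:acfa}.
\end{proof}

\begin{concl}
Let $T$ be the theory of the random graph, a completion of $\ACFA$, or the theory of a pseudofinite field. Then $T$ has an
$\aleph_1$-saturated Borel model. It has a saturated Borel model if CH holds, and none if $\cc^{<\cc} > \cc$.
\end{concl}

\begin{proof}
In the first two cases apply \ref{t:simple} and \ref{c:examples}. Let $F$ be a pseudofinite field and $\sigma$ a topological
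generator of its absolute Galois group. Embed $(F^{\mathrm{alg}}, \sigma)$ in a model $N$ of $\ACFA$. The fixed field of $N$
is pseudofinite and has the same absolute numbers as $F$, so it is elementarily equivalent to $F$ by Ax's theorem \cite{Ax}.
Now take the fixed field of an $\aleph_1$-saturated Borel model of $\mathrm{Th}(N)$. Being an infinite definable subfield, it
is again $\aleph_1$-saturated and Borel. The last assertion follows from Fact \ref{f:exist}, since all these theories are
unstable.
\end{proof}

\section{In ZFC, superstability is not necessary} \label{s:scf}

\begin{theorem} \label{t:scf}
Let $p$ be prime and $1 \leq e < \omega$. The theory of separably closed fields of characteristic $p$ and imperfection degree
$e$ has a saturated Borel model.
\end{theorem}

The model of \S\ref{s:borel} will not do here, see Claim \ref{c:limit}. Instead we fix an algebraically closed field built
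from cubes, and let each index request a subfield of it. The proof is completed at the end of the section.

\begin{defn}
Fix a tuple $b$ of $e$ algebraically independent elements over $\mathbb{F}_p$. A \emph{$b$-field} is a field
$K \supseteq \mathbb{F}_p(b)$ in which $b$ is a $p$-basis, that is, $K = K^p(b)$ and $[K:K^p] = p^e$.
\end{defn}

\begin{fact}[Ershov, Wood; see \cite{De}] \label{f:scf}
The theory in Theorem \ref{t:scf} is complete, stable and not superstable. Any inclusion between separably closed $b$-fields
is elementary.
\end{fact}

\begin{obs} \label{o:fields} \emph{ }
\begin{enumerate}
\item Directed unions and separable algebraic extensions of $b$-fields are $b$-fields. So is any compositum of $b$-subfields
of a $b$-field.
\item If $K_0 \subseteq K_1$ are $b$-fields and $K_0$ is separably closed, then $K_1/K_0$ is regular.
\item If in addition $K_2 \supseteq K_0$ is a $b$-field which is algebraically independent from $K_1$ over $K_0$, then $K_1$
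and $K_2$ are linearly disjoint over $K_0$, and $K_1K_2$ is a $b$-field.
\end{enumerate}
\end{obs}

\begin{proof}
We use standard field theory \cite[\S\S 2.5--2.7]{FJ}. A $p$-basis is preserved by directed unions and by separable algebraic
extensions. The equation $K = K^p(b)$ passes to composita, and $p$-independence of $b$ passes to subfields. This gives (1).
An extension of a $b$-field is separable iff $b$ remains $p$-independent in it, and a separable extension of a separably
closed field is regular. This gives (2). In (3), regularity of $K_1/K_0$ and algebraic independence imply linear
disjointness. So $K_1K_2/K_2$ is regular, and $b$ remains $p$-independent in $K_1K_2$.
\end{proof}

We keep $J$ and $U_X$ from \ref{n:index}.

\begin{claim} \label{c:omega}
There is a Borel algebraically closed field $\Omega$ with domain $U_J$ such that each $U_X$ is the domain of an algebraically
closed subfield $\Omega_X$, and:
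\begin{enumerate}
\item $\Omega_\emptyset$ is the algebraic closure of $\mathbb{F}_p(b)$, and each $\Omega_{\{x\}}$ has transcendence degree
$\aleph_0$ over it;
\item $\Omega_X$ is algebraic over the compositum of $\Omega_\emptyset$ and the fields $\Omega_{\{x\}}$, $x \in X$;
\item $\Omega_X$ and $\Omega_Y$ are algebraically independent over $\Omega_{X \cap Y}$;
\item for each order isomorphism $X \to Y$, the induced map $U_X \to U_Y$ is a field isomorphism.
\end{enumerate}
\end{claim}

\begin{proof}
By induction on $n$ choose a cube $C_n$ on $n$ for the theory $\ACF_p$, whose restriction to each $U_t$ is the copy of
$C_{|t|}$ given by the increasing enumeration of $t$. For $n \leq 1$ follow (1). For $n \geq 2$, these copies form a locally
independent system on the proper subsets of $n$. Amalgamate it by Lemma \ref{l:stable}, and take the algebraic closure of
its union. This adds infinitely many elements: if $a_i \in U_{\{i\}} \setminus U_\emptyset$ for $i<n$ and
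$c \in U_\emptyset$, then $c + \sum_i a_i$ lies in no $U_{n \setminus \{i\}}$. Name the new elements $(n,0), (n,1), \dots$ to
obtain $C_n$.

Put a copy of $C_{|s|}$ on each $U_s$, $s \in [J]^{<\omega}$, and let $\Omega$ be the union. It is Borel as in Claim
\ref{c:borel}. Clauses (1), (2) and (4) hold by construction, and (3) holds by \ref{c:calculus}(1).
\end{proof}

We use the coding of Definition \ref{d:code} with one change. When $x \notin D(x)$, we now read $R$ as a \emph{subset}
$K_x$ of $U_{D^+(x)}$. When $x \in D(x)$, let $K_x = \emptyset$. Observation \ref{o:code} holds with subsets in place of
structures.

\begin{defn} \emph{ }
\begin{enumerate}
\item $x \in J$ is \emph{sound} if $K_x$ is a separably closed $b$-subfield of $\Omega$ whose algebraic closure is
$\Omega_{D^+(x)}$, and for every $y \in D(x)$ we have $D(y) \subseteq D(x)$ and $K_y \subseteq K_x$.
\item $G$ is the set of $x$ such that every element of $D^+(x)$ is sound.
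\item For closed $X \subseteq G$, let $K_X$ be the separable closure in $\Omega$ of the compositum of $\mathbb{F}_p(b)$ and
the fields $K_x$, $x \in X$.
\end{enumerate}
\end{defn}

The set $G$ is Borel, since all quantifiers in its definition range over countable sets which are listed by Borel functions
of $x$. It is closed in the sense of \ref{d:code}. For $x \in G$ the set $D^+(x)$ is closed and $K_{D^+(x)} = K_x$. By
\ref{c:omega}(2), the algebraic closure of $K_X$ is $\Omega_X$.

We have not asked that the relation ``$y \in D(x)$'' be well founded on $G$, since well-foundedness is not a Borel condition.
So the induction in the next proof is on the number of generators of a closed set.

\begin{claim} \label{c:bfield}
For every closed $X \subseteq G$, the field $K_X$ is a separably closed $b$-field. Hence $K_X \preceq K_G$.
\end{claim}

\begin{proof}
Taking directed unions, we may assume $X = D^+(x_1) \cup \dots \cup D^+(x_n)$. The case $n = 0$ is clear. For $n>0$ let
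$x = x_n$, let $Y = \bigcup_{i<n} D^+(x_i)$, and let $Z = Y \cap D^+(x)$, a closed set. Then $K_Y$ is a $b$-field by
induction. The field $K_Z$ is the separable closure of a compositum of $b$-subfields of $K_x$, so it is a $b$-field by
\ref{o:fields}(1). Its algebraic closure is $\Omega_Z$, so by \ref{c:omega}(3) the fields $K_Y$ and $K_x$ are algebraically
independent over $K_Z$. By \ref{o:fields}(3), $K_YK_x$ is a $b$-field, and hence so is its separable closure $K_X$. The last
sentence follows from Fact \ref{f:scf}.
\end{proof}

\begin{claim} \label{c:kborel}
$K_G$ is a Borel subset of $\Omega$, and every relation definable in $K_G$ is Borel.
\end{claim}

\begin{proof}
For finite $s \subseteq G$ let $X(s) = \bigcup_{x \in s} D^+(x)$. By \ref{c:bfield} and \ref{o:fields}(2), we have
$K_G \cap \Omega_{X(s)} = K_{X(s)}$. Also $K_G \subseteq \Omega_G$. So an element $(s,m)$ of $\Omega$ lies in $K_G$ iff
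$s \subseteq G$ and $(s,m)$ is a simple root of a polynomial over the field generated by $b$ and $\bigcup_{x \in s} K_x$.
This countable field is listed by Borel functions of $s$, so the condition is Borel.

Likewise, a formula with parameters from $K_G \cap \Omega_s$ holds in $K_G$ iff it holds in the elementary submodel
$K_G \cap \Omega_{X(s)}$. The countable set $\Omega_{X(s)}$ is listed by Borel functions of $s$, so this too is a Borel
condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scf}]
By Claims \ref{c:bfield} and \ref{c:kborel}, it suffices to show that $K_G$ is $\cc$-saturated; it is then also uncountable.
A subset of $K_G$ of size $<\cc$ lies in $K_X$ for some closed $X \subseteq G$ with $|X| < \cc$. Let $q \in S(K_X)$. Choose
$K' \succeq K_X$ which contains a realization $a$ of $q$ and a countably infinite set $A$ algebraically independent over
$K_X$.

The field $K_X$ is the union of the countable fields $K_D$, for $D \subseteq X$ countable and closed, and the map
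$D \mapsto K_D$ commutes with increasing unions. So by closing off in $\omega$ steps we find a countable elementary
substructure of the pair $(K', K_X)$ which contains $a$ and $A$ and has the form $(F, K_D)$ for such a $D$. Then $F$ is a
separably closed $b$-field of transcendence degree $\aleph_0$ over $K_D$. By elementarity of the pair, $F$ and $K_X$ are
linearly disjoint over $K_D$.

Choose $r$ which is not the tag of any element of $X$. All points $x$ with tag $r$ lie in the same cut of $D$. So by
\ref{c:omega}(4), the field $\Omega_{D \cup \{x\}}$, with $x$ renamed to $*$, does not depend on the choice of such an $x$.
It is algebraically closed and has transcendence degree $\aleph_0$ over $K_D$. Hence it is isomorphic to $F^{\mathrm{alg}}$
over $K_D$. Apply Observation \ref{o:code} to the image of $F$ under such an isomorphism. We obtain $x$ with tag $r$ such
that $D(x) = D$, the algebraic closure of $K_x$ is $\Omega_{D \cup \{x\}}$, and there is an isomorphism $f : F \to K_x$ over
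$K_D$. Then $x$ is sound and $D \subseteq G$, so $x \in G$.

Since $D^+(x) \cap X = D$, the fields $K_x$ and $K_X$ are algebraically independent over $K_D$. By \ref{o:fields}(3) they
are linearly disjoint over $K_D$. So $f$ extends to an isomorphism $FK_X \to K_xK_X$ over $K_X$, and then to an isomorphism
of the separable closures of these fields. By \ref{o:fields}(1) and Fact \ref{f:scf}, these separable closures are
elementary submodels of $K'$ and $K_G$ respectively. Hence $f(a)$ realizes $q$ in $K_G$.
\end{proof}

\section{Discussion: the reach of finite supports}

The hypotheses of superstability in Theorem \ref{t:main}(1) and of supersimplicity in Theorem \ref{t:simple} cannot be
weakened as long as the model is a union of an independent system.

\begin{claim} \label{c:limit}
Let $T$ be simple. Suppose $\langle M_s : s \in [I]^{<\omega} \rangle$ is a system which is independent in its union $M$, and
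$M$ is $\aleph_1$-saturated. Then $T$ is supersimple.
\end{claim}

\begin{proof}
Otherwise take finite tuples $a, b_0, b_1, \dots$ such that $\tp(a/b_{\leq n})$ forks over $b_{<n}$ for all $n$. Using
saturation, choose by induction finite sets $s_0 \subseteq s_1 \subseteq \cdots$ and tuples $b'_n$ from $M_{s_{n+1}}$ such
that $\tp(b'_{\leq n}) = \tp(b_{\leq n})$ and $b'_n \ind_{b'_{<n}} M_{s_n}$. Then choose $a'$ in $M$ such that
$a', b'_0, b'_1, \dots$ has the same type as $a, b_0, b_1, \dots$.

Say $a'$ lies in $M_s$, and choose $n$ with $s \cap \bigcup_m s_m \subseteq s_n$. By \ref{c:calculus}(1), applied to
$\cP(s \cup s_n)$ and $\cP(s_{n+1})$, we have $b'_n \ind_{M_{s_n}} a'$. By transitivity $b'_n \ind_{b'_{<n}} a'$, a
contradiction.
\end{proof}

\begin{disc}
In \S\ref{s:scf} we escaped Claim \ref{c:limit} because the system was a system of models of $\ACF_p$, while the separably
closed field attached to an index could involve infinitely many other indices. Those fields could then be amalgamated in a
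canonical way inside $\Omega$. For an arbitrary stable theory we do not know what should replace $\Omega$. One has to choose
the algebraic closures of unions of independent models coherently and in a Borel way, along a relation which need not be well
founded.
\end{disc}

\section{Some open problems}

Concerning stable theories:
\begin{enumerate}
\item Does every countable stable theory has a saturated Borel model? This is the part of the original problem which remains.
\item Is this true at least for theories without the finite cover property? The theories of nonabelian free groups and of
differentially closed fields of characteristic $p$ are natural test cases.
\end{enumerate}
Concerning simple theories:
\begin{enumerate}
\item[(3)] Can the amalgamation hypothesis be removed from Theorem \ref{t:simple}?
\item[(4)] Does Martin's axiom imply that each completion of $\ACFA$ has a saturated Borel model?
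\end{enumerate}

\end{document}
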